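\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
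\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Quantisation of minimal surfaces in flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma\subset(S^1)^n$ be a closed connected oriented embedded minimal surface whose Jacobi fields all come from translations. We prove that $\Sigma$ is the limit, as $N\to\infty$, of irreducible critical points of the Eguchi--Kawai action on $U(N)^n$. We also settle the conjecture of Arnlind, Hoppe and Kontsevich on critical points of bounded action. Their commutators have operator norm $O(1/N)$, as predicted. Contrary to the prediction, for $n\ge3$ the limits of their critical values fill a half-line, even if only irreducible critical points are allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantum minimal surfaces}

Let $\T^n=(\R/2\pi\Z)^n$ carry its standard metric, and let $(\Sigma,\omega)$ be a closed connected symplectic surface. The \textbf{Schild functional} of a map $x:\Sigma\to\T^n$ is
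\[
S_{cl}(x)=\int_\Sigma\omega\cdot\int_\Sigma\sum_{k<l}\{x_k,x_l\}^2\,\omega .
\]
Its critical points with nonzero value are the minimal immersions whose area form is a constant multiple of $\omega$, and the critical value is the square of the area \cite[\S1 and \S6]{ahk}. Replacing the functions $e^{ix_k}$ by unitary matrices leads to the Eguchi--Kawai action
\[
S_N(U)=N\sum_{k<l}\tr\left(2-U_kU_lU_k^{-1}U_l^{-1}-U_lU_kU_l^{-1}U_k^{-1}\right)=N\sum_{k<l}\|[U_k,U_l]\|_{HS}^2
\]
on $U(N)^n$, whose formal limit is $S_{cl}/4\pi^2$. Arnlind, Hoppe and Kontsevich \cite[\S6.3]{ahk} regard the critical points of $S_N$ as quantum minimal surfaces. They expect the quantum critical values to approximate the classical ones, and they propose that a sequence $U\in U(N)^n$ be said to approximate $x$ when
\begin{equation}\label{criterion}
\frac1N\tr\left(U_1^{\nu_1}\cdots U_n^{\nu_n}\right)=\frac{\int_\Sigma e^{i\nu\cdot x}\omega}{\int_\Sigma\omega}+O(1/N)\qquad\text{for each }\nu\in\Z^n .
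\end{equation}
The expected correspondence has two directions. One is a question of existence.

\begin{problem}\label{problem}
Is a given minimal surface in $\T^n$ approximated by exact critical points of $S_N$?
\end{problem}

The other concerns arbitrary critical points.

\begin{conjecture}\label{conj}
\emph{(Arnlind--Hoppe--Kontsevich \cite[Conjecture 6.2]{ahk})}
Consider a sequence of critical points of $S_N$, with $N\to\infty$, whose critical values have a finite limit. Then
\begin{enumerate}
\item[(a)] the limit is a positive $\Z$-linear combination of critical values of $S_{cl}$;
\item[(b)] $\|[U_k,U_l]\|_{op}\le \mathrm{const}/N$.
\end{enumerate}
\end{conjecture}

\begin{remark}\label{reducible}
In (a) the factor $4\pi^2$ should be inserted, but this will not matter. More seriously, adding an identity block to a critical point gives a critical point of size $N'$ and multiplies the value by $N'/N$. So (a) is a real question only for \textbf{irreducible} critical points, those for which $U_1,\dots,U_n$ have no common proper nonzero invariant subspace.
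\end{remark}

\subsection{Statement of the results}

We call a minimal surface in $\T^n$ \textbf{nondegenerate} if each of its Jacobi fields is the normal part of a constant vector. Our first result answers Problem \ref{problem} for nondegenerate embedded surfaces, with no restriction on genus, codimension or Morse index.

\begin{theorem}\label{thmA}
Let $x:\Sigma\to\T^n$ be a nondegenerate minimal embedding of a closed connected oriented surface, with area form $\omega$ and area $\cA$. For every sufficiently large $N$ there is an irreducible critical point $U$ of $S_N$ such that \eqref{criterion} holds and
\[
S_N(U)=\frac{\cA^2}{4\pi^2}+O(1/N).
\]
\end{theorem}

\begin{remark}
Schwarz' P and D surfaces and the gyroid are embedded surfaces of genus three in flat $3$-tori (see \cite{gw} for the gyroid), and they have nullity three \cite{ross,es,kps}. Their lattices are the cubic, face-centred cubic and body-centred cubic ones. Up to scale, the three tori are $\T^3$, the subtorus $\sum x_k=0$ of $\T^4$, and the subtorus of $\T^6$ parametrised by $(y_j\pm y_k)_{1\le j<k\le3}$. Nondegeneracy passes from a subtorus to the whole torus, because the Jacobi operator is the Laplacian in the additional directions. So Theorem \ref{thmA} applies to all three surfaces.
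\end{remark}

The next two theorems settle Conjecture \ref{conj}. Part (b) is true, and follows from an inequality valid for every critical point.

\begin{theorem}\label{thmB}
There is a constant $C_n$, depending only on $n$, such that for every $N$ and every critical point $U$ of $S_N$,
\[
\max_{k,l}\|[U_k,U_l]\|_{op}\le C_n\sum_{k<l}\|[U_k,U_l]\|^2_{HS}=C_n\frac{S_N(U)}{N}.
\]
\end{theorem}

The clock and shift matrices show that this is sharp up to the constant. Part (a) is false, even with the restriction of Remark \ref{reducible}.

\begin{theorem}\label{thmC}
Let $n\ge3$. Every real number $s\ge80\pi^2$ is the limit of $S_N(U)$ along a sequence of irreducible critical points with $N\to\infty$. On the other hand, $S_{cl}$ has only countably many critical values, taken over all closed connected surfaces.
\end{theorem}

We do not treat Problem \ref{problem} for degenerate or self-intersecting surfaces, nor the other conjectures in \cite{ahk}.

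\subsection{Comparison to previously known results}

Flat subtori are quantised by clock and shift matrices, which are familiar from the twisted Eguchi--Kawai model \cite{go}. Noncompact quantum minimal surfaces, formal or exact, are constructed in \cite{ah13,ach,ahk} from rotational symmetry or from the Weierstrass representation. For the analogous equations in spheres, Arnlind and Hoppe \cite{ah10} give explicit solutions and expect further ones corresponding to surfaces of higher genus. Berezin--Toeplitz quantisation \cite{bms} applies to any surface, but solves the equations only to leading order. We know of no earlier construction of exact critical points converging to a closed minimal surface of genus at least two, and of no earlier result on Conjecture \ref{conj}.

The method for Theorem \ref{thmA} comes from Hashimoto's quantisation of extremal K\"ahler metrics \cite{has}, which extends that of Donaldson \cite{don}. Donaldson solves the quantised equation to arbitrarily high order and then corrects the solution using a lower bound for a Hessian (see also \cite{ps,fine}). Hashimoto deals with a Hessian that has a kernel. He solves the equation transversally to the kernel, which leaves an error in a space of fixed dimension, and he removes this error by moving an auxiliary parameter.

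In \cite{has} the parameter is a holomorphic vector field. Here the kernel contains the harmonic vector fields of $\Sigma$, which are symmetries of $S_{cl}$ with no counterpart for $S_N$ in general, and the parameter is a flat line bundle on $\Sigma$. Our Hessian is also indefinite in general. We therefore replace convexity by a Rellich theorem for matrices (Proposition \ref{rellich}). The related agreement of the spectra of matrix and surface Laplacians is argued in \cite{aikm}.

Theorems \ref{thmB} and \ref{thmC} use other ideas. The first combines a noncommutative form of the monotonicity formula for minimal surfaces \cite{allard} with a maximum principle suggested by the localisation of quantum states under weak measurement \cite{gp}. The second uses the method of Kohn and Sternberg \cite{ks} for finding local minimisers.

\subsection{Organisation of the paper}

In \S\ref{background} we collect the variational formulae and the facts on Toeplitz operators that we need; the latter are proved in the appendix. Approximate solutions are constructed in \S\ref{approx} and corrected in \S\ref{reduction}, which proves Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in \S\ref{commutators} and \S\ref{continuum}, which depend only on \S\ref{el}.

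\begin{notation}
For $N\times N$ matrices we put $\la A,B\ra=N^{-1}\tr(AB^*)$ and $\|A\|^2=\la A,A\ra$, so that $\|A\|\le\|A\|_{op}\le\|A\|_{HS}=\sqrt N\|A\|$. For tuples we sum over the components. We write $A=\rea A+i\ima A$ with $\rea A$ and $\ima A$ hermitian. Unless stated otherwise, $O(\cdot)$ for matrices refers to the operator norm.
\end{notation}

\section{Background}\label{background}

\subsection{The Euler--Lagrange equation}\label{el}

For $U\in U(N)^n$ put
\[
\tau_kA=U_kAU_k^*,\qquad \Delta=\sum_k(2-\tau_k-\tau_k^{-1})=\sum_k(1-\tau_k)^*(1-\tau_k).
\]
If $a=(a_1,\dots,a_n)$ is a hermitian tuple, we write $e^{ia}U$ for $(e^{ia_k}U_k)_k$. Since $\|[U_k,U_l]\|=\|(1-\tau_l)U_k\|$,
\begin{equation}\label{firstvar}
\frac{d}{dt}\Big|_{t=0}S_N(e^{ita}U)=2N^2\sum_k\la \ima((\Delta U_k)U_k^*),a_k\ra .
\end{equation}
So $U$ is critical if and only if each $\Lambda_k:=U_k^*\Delta U_k$ is hermitian. For any $U$,
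\begin{equation}\label{multiplier}
\rea\Lambda_k=\frac12\sum_{l}\sum_{\pm}(U_k-\tau_l^{\pm1}U_k)^*(U_k-\tau_l^{\pm1}U_k).
\end{equation}

\subsection{The Hessian of the Schild functional}

Until the end of \S\ref{reduction}, $x$ is as in Theorem \ref{thmA}. We use the convention $\{f,h\}\omega=dh\wedge df$, and the measure $\omega/\cA$ for $L^2$-products of functions. Tangent vector fields are regarded as $\R^n$-valued functions by means of $dx$.

Put $\delta_kf=\{f,x_k\}$. Then $\delta f=(\delta_kf)_k$ is the Hamiltonian vector field of $f$, and $\delta^*a=-\sum_k\delta_ka_k$. The functional $y\mapsto\frac12\sum_{k<l}\|\{y_k,y_l\}\|^2_{L^2}$ has gradient
\begin{equation}\label{clgrad}
\Big(-\sum_l\{\{y_k,y_l\},y_l\}\Big)_k ,
\end{equation}
which vanishes at $y=x$. Let $L_0$ be the linearisation of \eqref{clgrad} at $x$, and put $L=L_0+\delta\delta^*$.

\begin{lemma}\label{classical}
The operator $L$ is self-adjoint and elliptic on $C^\infty(\Sigma,\R^n)$, and $\delta^*L_0=0$. The kernel $\cK$ of $L$ is spanned by the constant vectors and the harmonic tangent vector fields, and $\delta^*\cK=0$.
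\end{lemma}

\begin{proof}
If $J\omega$ is the area form of $y$, then $\sum_{k<l}\{y_k,y_l\}^2=J^2$. So the functional equals $\frac12\|J-1\|_{L^2}^2+\mathrm{Area}(y)/\cA-\frac12$. Split $a=a^\top+a^\perp$ into tangent and normal parts, and let $\mathcal J$ be the Jacobi operator. As $x$ is minimal,
\[
\la L_0a,a\ra=\|\mathrm{div}\,a^\top\|_{L^2}^2+\la\mathcal Ja^\perp,a^\perp\ra,\qquad \delta^*a=\pm\,\mathrm{curl}\,a^\top .
\]
Hence $L_0\delta=0$, and $L$ is the direct sum of the Hodge Laplacian and $\mathcal J$. The tangent part of a constant vector is harmonic, because the forms $dx_k$ are. Nondegeneracy now gives the description of $\cK$.
\end{proof}

Let $\cH$ be the space of real $1$-forms which are harmonic for the induced metric. For $\eta\in\cH$ define a vector field $\xi_\eta$ by $(\xi_\eta f)\omega=df\wedge\eta$. The $\xi_\eta$ are exactly the harmonic vector fields.

\subsection{Review of Berezin--Toeplitz quantisation}

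By Moser's theorem there is an auxiliary metric of constant curvature on $\Sigma$ with area form $\omega$. We give $\Sigma$ the complex structure of this metric. Let $\gamma$ be the genus, and put
\[
\hbar=\frac{\cA}{2\pi(N+\gamma-1)} .
\]
Let $E$ be a hermitian line bundle with a unitary connection of curvature $-i\omega/\hbar$. For $\theta\in\cH$ we add $i\theta$ to the connection. The resulting space $H_\theta$ of holomorphic sections has dimension $N$ when $N$ is large. Let $\Pi$ be the orthogonal projection of $L^2(\Sigma,E;\omega)$ onto $H_\theta$, and put $T(f)=\Pi f\Pi\in\mathrm{End}(H_\theta)$. The Bergman function is $\rho=\sum_j|s_j|^2$, where $\{s_j\}$ is an orthonormal basis of $H_\theta$.

Changing $\theta$ by a form with periods in $2\pi\Z$ is a gauge transformation, and conjugates all the $T(f)$ by the same unitary map. Unitarily invariant quantities built from them are therefore functions on the compact torus $\mathrm{Jac}=\cH/H^1(\Sigma,2\pi\Z)$.

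For a smooth family $A(\theta)\in\mathrm{End}(H_\theta)$, extended by zero, put $\nabla_\eta A=\Pi(\partial_\eta A)\Pi$. This is the derivative of the matrix of $A$ in an orthonormal frame which is parallel along the line $\theta+\R\eta$.

\begin{proposition}\label{toeplitz}
For $f,h\in C^\infty(\Sigma)$ and $\eta\in\cH$ the following hold as $N\to\infty$, uniformly in $\theta$.
\begin{enumerate}
\item There are bidifferential operators $B_r$, independent of $N$ and $\theta$, such that for every $m$
\[
T(f)T(h)=\sum_{r<m}\hbar^rT(B_r(f,h))+O(\hbar^m),
\]
with $B_0(f,h)=fh$ and $B_1(f,h)-B_1(h,f)=i\{f,h\}$. Moreover $\|T(f)T(h)-T(fh)\|_{op}\le C\hbar\sup|df|\sup|dh|$, with $C$ independent of $f$ and $h$.
\item $\rho=N/\cA+O(\hbar^\infty)$. The covariant derivative of any $s\in H_\theta$ is pointwise at most $C\hbar^{-1}\|s\|_{L^2}$.
\item $\|(1-\Pi)t\|_{L^2}\le C\sqrt\hbar\,\|\db t\|_{L^2}$ for smooth sections $t$. If $f$ is holomorphic on an open set $\Omega$, then $\|(1-\Pi)(fs)\|_{L^2(\Omega)}\le C_f\hbar\|s\|_{L^2}$ for $s\in H_\theta$.
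\item $\nabla_\eta T(f)=\hbar T(\xi_\eta f)+O(\hbar^2)$ and $\nabla_\eta^2T(f)=O(1)$.
\end{enumerate}
\end{proposition}

For fixed $\theta$, the first three statements are standard \cite{bms,kl}. We give a proof in Appendix \ref{appendix}, since the dependence on $\theta$ matters to us. From the first two,
\begin{equation}\label{isometry}
\la T(f),T(h)\ra=\la f,h\ra_{L^2}+O(\hbar),\qquad \|T(f)\|\le2\|f\|_{L^2}.
\end{equation}
The last bound holds for all $f\in L^2$, because $\|T(f)\|_{HS}^2\le\int|f|^2\rho\,\omega$.

\section{Construction of approximate solutions}\label{approx}

\subsection{Preliminaries}

All estimates in \S\ref{approx} and \S\ref{reduction} are uniform in $\theta$ and in large $N$.

A \textbf{Toeplitz family} is a family $A(N,\theta)\in\mathrm{End}(H_\theta)$ with an asymptotic expansion $\sum_{r\ge0}\hbar^rT(f_r)$ in operator norm, where the $f_r$ are independent of $N$ and $\theta$. The $f_r$ are unique by \eqref{isometry}, and $f_0$ is called the principal symbol. Toeplitz families are closed under adjoints, products, and the operation $\hbar^{-1}[\cdot,\cdot]$. A convergent power series in a Toeplitz family of size $O(\hbar)$ is again a Toeplitz family.

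Put $T_k=T(e^{ix_k})$. Then $T_k^*T_k=1+O(\hbar)$, so $U_k^0=T_k(T_k^*T_k)^{-1/2}$ is a unitary Toeplitz family.

\begin{definition}
A family of unitary tuples is \textbf{admissible} if it is obtained from $U^0$ by finitely many substitutions $U\mapsto e^{i\hbar^mT(a)}U$, with $m\ge1$ and $a\in C^\infty(\Sigma,\R^n)$.
\end{definition}

Proposition \ref{toeplitz} gives $\nabla_\eta(T_k^*T_k)=\hbar T(\xi_\eta|e^{ix_k}|^2)+O(\hbar^2)=O(\hbar^2)$ and $\nabla_\eta e^{i\hbar^mT(a_k)}=O(\hbar^2)$. So every admissible $U$ satisfies
\begin{equation}\label{thetader}
\big(-i(\nabla_\eta U_k)U_k^*\big)_k=\hbar T(\xi_\eta)+O(\hbar^2),\qquad \nabla_\eta^2U_k=O(1).
\end{equation}
Thus a change of $\theta$ moves $U$ in the direction of a harmonic vector field.

For any unitary tuple $U$ define
\[
D_k=\hbar^{-1}(\tau_k-1),\qquad D\phi=(D_k\phi)_k,\qquad D^*a=\sum_kD_k^*a_k,\qquad
\cE(U)_k=\ima\big((D^*DU_k)U_k^*\big).
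\]
By \eqref{firstvar}, $\cE$ is the gradient of $S_N/(2N^2\hbar^2)$. The action is invariant under simultaneous conjugation and under multiplication of each $U_k$ by a phase. Hence
\begin{equation}\label{noether}
D^*\cE(U)=0,\qquad \tr\cE(U)_k=0 .
\end{equation}

Let $U$ be admissible. Since $D_kA=\hbar^{-1}[U_k,A]U_k^*$, the operators $D_k$ and $D_k^*$ preserve Toeplitz families, and act on principal symbols as $\delta_k$ and $-\delta_k$. So $\cE(U)$ is a Toeplitz family. By Proposition \ref{toeplitz}(1), its expansion is obtained from that of $U$ by a fixed power series in $\hbar$ whose coefficients are nonlinear differential operators. The constant term of this series, evaluated on the symbols $e^{iy_k}$, is \eqref{clgrad}. Consequently $\cE(U)=O(\hbar)$, and for $a\in C^\infty(\Sigma,\R^n)$ and $m\ge1$,
\begin{align}
\cE(e^{i\hbar^mT(a)}U)&=\cE(U)+\hbar^mT(L_0a)+O(\hbar^{m+1}),\label{step}\\
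\frac{d}{dt}\Big|_{t=0}\cE(e^{itT(a)}U)&=T(L_0a)+O(\hbar).\label{linsymbol}
\end{align}

\subsection{Perturbative construction}

\begin{proposition}\label{approxsol}
For every $m\ge1$ there is an admissible $U$ with $\cE(U)=O(\hbar^m)$.
\end{proposition}

\begin{proof}
We have seen this for $m=1$. Suppose that $\cE(U)=\hbar^mT(e)+O(\hbar^{m+1})$, where $e\in C^\infty(\Sigma,\R^n)$. By \eqref{noether}, $\delta^*e=0$ and $e$ is orthogonal to the constants.

For each $N$ the function $S_N(U(\theta))$ has a critical point on $\mathrm{Jac}$. At that point, \eqref{thetader} and \eqref{isometry} give
\[
0=\sum_k\la\cE(U)_k,-i(\nabla_\eta U_k)U_k^*\ra=\hbar^{m+1}\big(\la e,\xi_\eta\ra_{L^2}+O(\hbar)\big).
\]
As $e$ is independent of $N$ and $\theta$, it is orthogonal to every $\xi_\eta$, and hence to $\cK$.

By Lemma \ref{classical} we can solve $La=-e$. Applying $\delta^*$ gives $\delta^*\delta\delta^*a=0$, so $\delta\delta^*a=0$ and $L_0a=-e$. By \eqref{step}, $\cE(e^{i\hbar^mT(a)}U)=O(\hbar^{m+1})$.
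\end{proof}

\section{Reduction to a problem on the Jacobian}\label{reduction}

Fix an admissible $U$ with $\cE(U)=O(\hbar^{12})$. The operators $D_k$ now refer to this $U$, and we put $\|A\|_1^2=\|A\|^2+\|DA\|^2$.

\subsection{A compactness theorem and its consequences}

We have to control the Hessian on all matrices, whereas the symbol calculus describes it only on Toeplitz operators. The results of this subsection close that gap. Embeddedness is used only in the following lemma.

\begin{lemma}\label{commlemma}
For $f\in C^\infty(\Sigma)$ and $A\in\mathrm{End}(H_\theta)$ we have $\|[T(f),A]\|\le C_f\hbar\|A\|_1$.
\end{lemma}

\begin{proof}
Write $U^\nu=U_1^{\nu_1}\cdots U_n^{\nu_n}$ and $|\nu|=\sum|\nu_k|$. Proposition \ref{toeplitz}(1) and induction on $|\nu|$ give
\begin{equation}\label{words}
\|U^\nu-T(e^{i\nu\cdot x})\|_{op}\le C\hbar|\nu|^2 .
\end{equation}
Also $\|[U^\nu,A]\|\le|\nu|\hbar\|A\|_1$. As $x$ is an embedding, $f$ extends smoothly to $\T^n$. So $f=\sum c_\nu e^{i\nu\cdot x}$ with rapidly decreasing $c_\nu$, and we may sum over $\nu$.
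\end{proof}

For $p\in\Sigma$, identify $E_p$ isometrically with $\C$ and define $e_p\in H_\theta$ by $s(p)=\la s,e_p\ra$. Norms and products of sections are those of $L^2$. We have
\[
\|e_p\|^2=\rho(p),\qquad T(f)=\int_\Sigma f(p)\,e_p\otimes e_p^*\ \omega,\qquad \int_\Sigma\|Ae_p\|^2\omega=N\|A\|^2 .
\]
The Berezin symbol of $A$ is $\hat A(p)=\la Ae_p,e_p\ra/\rho(p)$.

\begin{proposition}\label{rellich}
Every hermitian $A\in\mathrm{End}(H_\theta)$ satisfies
\[
\|A-T(\hat A)\|\le C\sqrt\hbar\,\|A\|_1,\qquad \|\hat A\|_{L^2}+\|d\hat A\|_{L^2}\le C\|A\|_1 .
\]
\end{proposition}

\begin{proof}
Let $q_p=Ae_p-\hat A(p)e_p$, which is the component of $Ae_p$ orthogonal to $e_p$. We claim that
\begin{equation}\label{qbound}
\int_\Sigma\|q_p\|^2\omega\le CN\hbar\|A\|_1^2 .
\end{equation}
It suffices to prove this over a small disc $\Omega$. Choose a cutoff function $\psi$ equal to $1$ near $\bar\Omega$, and $\zeta\in C^\infty(\Sigma)$ which is a holomorphic coordinate on a neighbourhood of the support of $\psi$.

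Let $p\in\Omega$, and let $s\in H_\theta$ be a unit vector with $s(p)=0$. The section $t=\psi s/(\zeta-\zeta(p))$ is smooth, and $\|\db t\|\le C$. Within distance $\sqrt\hbar$ of $p$ we have $|t|\le C/\hbar$ by Proposition \ref{toeplitz}(2), and elsewhere $|t|\le C|s|/\sqrt\hbar$. So $\|t\|\le C/\sqrt\hbar$. Also $\|t-\Pi t\|\le C\sqrt\hbar$ by Proposition \ref{toeplitz}(3). Applying $\Pi$ to $s=(\zeta-\zeta(p))t+(1-\psi)s$ gives
\[
s=(T(\zeta)-\zeta(p))\Pi t+T(1-\psi)s+O(\sqrt\hbar).
\]
Pair this with $Ae_p$ and take the supremum over $s$. We obtain
\begin{equation}\label{qpoint}
\|q_p\|\le \frac{C}{\sqrt\hbar}\|(T(\bar\zeta)-\bar\zeta(p))Ae_p\|+\|T(1-\psi)Ae_p\|+C\sqrt\hbar\,\|Ae_p\| .
\end{equation}

For a smooth function $f$ we have $(T(\bar f)-\bar f(p))Ae_p=[T(\bar f),A]e_p+Ar_p$, where $r_p=(T(\bar f)-\bar f(p))e_p$. Let $Q_f:H_\theta\to L^2(\Omega,E)$ send $s$ to the restriction of $(1-\Pi)(fs)$. Then $\la s,r_p\ra=-(Q_fs)(p)$, so $\int_\Omega\|Ar_p\|^2\omega=\|Q_fA\|^2_{HS}$. With Lemma \ref{commlemma} this gives
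\[
\int_\Omega\|(T(\bar f)-\bar f(p))Ae_p\|^2\omega\le C_fN\left(\hbar^2+\|Q_f\|_{op}^2\right)\|A\|_1^2 .
\]
Proposition \ref{toeplitz}(3) gives $\|Q_\zeta\|_{op}\le C\hbar$ and $\|Q_{1-\psi}\|_{op}\le C\sqrt\hbar$. Since $1-\psi$ vanishes on $\Omega$, squaring and integrating \eqref{qpoint} proves \eqref{qbound}.

Now $A-T(\hat A)=\int q_p\otimes e_p^*\,\omega$. For any $B$ we therefore have $N\la A-T(\hat A),B\ra=\int\la q_p,Be_p\ra\omega$, and the Cauchy--Schwarz inequality gives the first estimate. Next, $|\hat A(p)|^2\le\|Ae_p\|^2/\rho(p)$ gives $\|\hat A\|_{L^2}\le C\|A\|$. Finally, work in a unit frame of $E$ whose covariant derivative vanishes at $p$. Then $d\hat A(p)=2\rea\la q_p,de_p\ra/\rho(p)$, and $\|de_p\|\le C/\hbar$ by Proposition \ref{toeplitz}(2). Thus $|d\hat A(p)|\le C\|q_p\|$, and \eqref{qbound} completes the proof, as $N\hbar$ is bounded.
\end{proof}

\begin{corollary}\label{compact}
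\
\begin{enumerate}
\item Let $A_j\in\mathrm{End}(H_{\theta_j})$ be hermitian, with $N_j\to\infty$ and $\|A_j\|_1$ bounded. Along a subsequence there is a real $f\in L^2(\Sigma)$ such that $\|A_j\|\to\|f\|_{L^2}$ and $\la A_j,T(h)\ra\to\la f,h\ra_{L^2}$ for all smooth $h$.
\item For large $N$, every traceless hermitian $\phi$ satisfies $\|\phi\|\le C\|D\phi\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Rellich's theorem, a subsequence of $\hat A_j$ converges in $L^2$ to some $f$, and then $\|A_j-T(f)\|\to0$. Part 1 follows from \eqref{isometry} on approximating $f$ by smooth functions.

If part 2 fails, there are traceless $\phi_j$ with $N_j\to\infty$, $\|\phi_j\|=1$ and $\|D\phi_j\|\to0$. Their limit $f$ has norm one and mean zero. It satisfies $\la f,\delta_kh\ra=-\lim\la D_k\phi_j,T(h)\ra=0$ for all $h$ and $k$. The vector fields $\delta_k$ are divergence free and span $T\Sigma$, so $f$ is constant. This is a contradiction.
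\end{proof}

\subsection{Hessian of the action}

On hermitian tuples define
\[
\cF(a)=\cE(e^{ia}U)+DD^*a,\qquad L_N=d\cF(0).
\]
By \eqref{linsymbol},
\begin{equation}\label{consistent}
L_NT(b)=T(Lb)+O(\hbar)\qquad\text{for }b\in C^\infty(\Sigma,\R^n).
\end{equation}
As $\cE$ is a gradient written in an invariant frame on $U(N)^n$, we have $\la L_Na,b\ra-\la a,L_Nb\ra=\pm\sum_k\la\cE(U)_k,i[a_k,b_k]\ra$. So $L_N-L_N^*$ has norm $O(\hbar^{12})$ with respect to $\|\cdot\|$.

\begin{lemma}\label{garding}
$\la L_Na,a\ra\ge\|a\|_1^2-C\|a\|_1\|a\|$.
\end{lemma}

\begin{proof}
Put $U_k'=ia_kU_k$ and $U_k''=-a_k^2U_k$. Differentiating the action twice along $e^{ita}U$ gives
\begin{align*}
\hbar^2\left(\la L_Na,a\ra-\|D^*a\|^2\right)={}&\sum_{k<l}\|[U_k',U_l]+[U_k,U_l']\|^2\\
&+2\sum_{k<l}\rea\la[U_k,U_l],[U_k',U_l']\ra+\sum_k\rea\la\Delta U_k,U_k''\ra .
\end{align*}
The last sum is $O(\hbar^2\|a\|^2)$, because $\Delta U_k=O(\hbar^2)$. In the middle sum, $[U_k,U_l]=\hbar T(f)+O(\hbar^2)$ for a smooth $f$, and $\la T(f),[A,B]\ra=\la[A^*,T(f)],B\ra$. Since $\|(U_k')^*\|_1\le C\|a\|_1$, Lemma \ref{commlemma} bounds this sum by $C\hbar^2\|a\|_1\|a\|$. In the first sum,
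\[
\big\|[U_k',U_l]+[U_k,U_l']-i\hbar(D_ka_l-D_la_k)U_kU_l\big\|\le C\hbar\|a\| .
\]
Hence, up to an error $O(\|a\|_1\|a\|)$, the number $\la L_Na,a\ra$ equals
\[
\sum_{k<l}\|D_ka_l-D_la_k\|^2+\|D^*a\|^2=\sum_{k,l}\|D_ka_l\|^2+\sum_{k,l}\la[D_k,D_l^*]a_l,a_k\ra .
\]
Finally $\|[D_k,D_l^*]A\|=\hbar^{-2}\|[W,A]\|$, where $W=U_k^*U_lU_kU_l^*$ has the form $1+\hbar T(f)+O(\hbar^2)$. By Lemma \ref{commlemma} this is at most $C\|A\|_1$.
\end{proof}

Let $P$ be the orthogonal projection of the hermitian tuples onto $T(\cK)^\perp$.

\begin{proposition}\label{invertible}
There is $c>0$ such that $\|PL_Na\|\ge c\|a\|$ for all large $N$, all $\theta$, and all $a\in T(\cK)^\perp$.
\end{proposition}

\begin{proof}
Otherwise there are tuples $a^j\in T(\cK)^\perp$ with $N_j\to\infty$, $\|a^j\|=1$ and $\|PL_Na^j\|\to0$. For $\kappa\in\cK$, \eqref{consistent} gives $\la L_Na^j,T(\kappa)\ra=\la a^j,L_NT(\kappa)\ra+o(1)\to0$. So $\|L_Na^j\|\to0$, and $\|a^j\|_1$ is bounded by Lemma \ref{garding}.

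Corollary \ref{compact} gives a limit $a\in L^2(\Sigma,\R^n)$ of norm one which is orthogonal to $\cK$. For smooth $b$ we have $\la a,Lb\ra=\lim\la a^j,L_NT(b)\ra=\lim\la L_Na^j,T(b)\ra=0$. By ellipticity $a\in\cK$, a contradiction.
\end{proof}

\subsection{Choice of the parameter and the proof of Theorem \ref{thmA}}

We first solve the equation modulo $T(\cK)$, for every $\theta$.

\begin{proposition}\label{reduced}
For large $N$ there are smooth families $V(\theta)=e^{ia(\theta)}U(\theta)$ and $\kappa(\theta)\in\cK$, such that $S_N(V(\theta))$ is a function on $\mathrm{Jac}$ and
\[
\|a\|\le C\hbar^{12},\qquad\|\nabla_\eta a\|\le C\hbar^5\|\eta\|_{L^2},\qquad\|\cE(V)-T(\kappa)\|\le C\hbar\|\kappa\|_{L^2}.
\]
\end{proposition}

\begin{proof}
We have $\cF(0)=O(\hbar^{12})$. With respect to $\|\cdot\|$, the second derivative of $\cF$ is bounded by $C\hbar^{-2}\sqrt N\le C\hbar^{-3}$. The operator $PL_N+1-P$ has a uniformly bounded inverse, by Proposition \ref{invertible} and because $L_N=O(\hbar)$ on $T(\cK)$. By the contraction principle, the equation
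\begin{equation}\label{projected}
P\cF(a)+(1-P)a=0
\end{equation}
has a unique solution with $\|a\|\le\hbar^4$, and this solution satisfies $\|a\|\le C\hbar^{12}$. It is smooth in $\theta$ by the implicit function theorem, and compatible with gauge transformations by uniqueness.

Let $\eta$ have norm one. Along each line in the direction $\eta$ we have $\cE(U)=O(\hbar^{12})$, and $\nabla_\eta^2\cE(U)=O(\hbar^{-2})$ by \eqref{thetader}. Landau's interpolation inequality gives $\nabla_\eta\cE(U)=O(\hbar^5)$. In a parallel frame, the derivative of $P$ is bounded, and the derivative of $\cF$ at fixed $a$ differs from $\nabla_\eta\cE(U)$ by at most $C\hbar^{-2}\|a\|$ in the norm $\|\cdot\|$. Differentiating \eqref{projected} gives $\|\nabla_\eta a\|\le C\hbar^5$.

Since $P\cF(a)=0$, there is a unique $\kappa\in\cK$ with
\[
\cE(V)=T(\kappa)-D\phi,\qquad\phi=D^*a .
\]
Here $\phi$ is traceless and hermitian. Let $D_V$ be the operator $D$ built from $V$. Then
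\begin{equation}\label{closeD}
\|(D_V-D)A\|\le C\hbar^{10}\|A\|\qquad\text{for all }A,
\end{equation}
and $\la\cE(V),D_V\phi\ra=0$ by \eqref{noether}. Also $\|D^*T(\kappa)\|\le C\hbar\|\kappa\|_{L^2}$, since $\delta^*\kappa=0$ and $\cK$ is finite dimensional. Therefore
\begin{align*}
\|D\phi\|^2&=\la D^*T(\kappa),\phi\ra-\la\cE(V),(D-D_V)\phi\ra\\
&\le C\hbar\|\kappa\|_{L^2}\|\phi\|+C\hbar^{10}\|D\phi\|\|\phi\| .
\end{align*}
By Corollary \ref{compact}(2), $\|D\phi\|\le C\hbar\|\kappa\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\theta$ to be a critical point of $S_N(V(\theta))$ on $\mathrm{Jac}$. For each $\eta\in\cH$, the tuple $\cE(V)$ is then orthogonal to
\[
\big(-i\hbar^{-1}(\nabla_\eta V_k)V_k^*\big)_k=T(\xi_\eta)+O(\hbar\|\eta\|_{L^2}),
\]
where we have used \eqref{thetader} and Proposition \ref{reduced}. By \eqref{noether} it is also orthogonal to the constants. Lemma \ref{classical} now gives $|\la\cE(V),T(\kappa')\ra|\le C\hbar\|\cE(V)\|\|\kappa'\|_{L^2}$ for every $\kappa'\in\cK$. Taking $\kappa'=\kappa(\theta)$ yields $\|\kappa\|^2_{L^2}\le C\hbar\|\kappa\|^2_{L^2}$. For large $N$ this forces $\kappa=0$, and so $\cE(V)=0$.

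By \eqref{closeD} and Corollary \ref{compact}(2), a traceless hermitian matrix commuting with all the $V_k$ is zero. Thus $V$ is irreducible. The estimates \eqref{words} and \eqref{isometry} give \eqref{criterion}. Finally,
\[
S_N(V)=N^2\hbar^2\Big(\sum_{k<l}\|\{x_k,x_l\}\|_{L^2}^2+O(\hbar)\Big)=\frac{\cA^2}{4\pi^2}+O(1/N).\qedhere
\]
\end{proof}

\section{Operator norm of the commutators}\label{commutators}

In this section $U$ is any critical point of $S_N$, and constants depend only on $n$. Put $\varepsilon=\max_{k,l}\|[U_k,U_l]\|_{op}\le2$. We may assume that $\varepsilon>0$.

Let $Y_{2k-1}=\rea U_k$ and $Y_{2k}=\ima U_k$, and put $F_{ab}=i[Y_a,Y_b]$ for $1\le a,b\le 2n$. Then
\[
\sum_aY_a^2=n,\qquad\Delta=\sum_a[Y_a,[Y_a,\cdot\,]],\qquad \varepsilon/4\le\max_{a,b}\|F_{ab}\|_{op}\le\varepsilon .
\]
By \eqref{multiplier}, $\Delta U_k=U_k\Lambda_k$ with
\begin{equation}\label{lambda}
0\le\Lambda_k\le n\varepsilon^2,\qquad\sum_k\tr\Lambda_k=2S_N(U)/N .
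\end{equation}
Together with the identity $\Delta(AB)=(\Delta A)B+A\Delta B+2\sum_a[Y_a,A][Y_a,B]$, this gives
\begin{equation}\label{bochner}
\|\Delta Y_a\|_{op}+\|\Delta F_{ab}\|_{op}\le C\varepsilon^2 .
\end{equation}

\subsection{A localised vector which detects the commutators}

For a unit vector $u\in\C^N$ write $\la A\ra_u=\la Au,u\ra$, and define its variance by
\[
v(u)=\sum_a\|(Y_a-\la Y_a\ra_u)u\|^2=n-\sum_a\la Y_a\ra_u^2 .
\]

\begin{lemma}\label{localise}
There is a unit vector $u$ with $v(u)\le C\varepsilon$ and $\sum_{a,b}\la F_{ab}\ra_u^2\ge\varepsilon^2/64$.
\end{lemma}

\begin{proof}
As $F_{ab}=-F_{ba}$, one of these matrices, say $F$, has an eigenvalue at least $\varepsilon/4$. Let $K$ be a large constant, and put $\chi(v)=v/(K\varepsilon+v)$. Let $u$ maximise
\[
\Psi(u)=\la F\ra_u-\frac\varepsilon8\chi(v(u))
\]
over the unit sphere. Since $0\le\chi<1$, we have $\la F\ra_u\ge\varepsilon/8$. It remains to bound $v=v(u)$.

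Put $y_a=\la Y_a\ra_u$, $A_a=Y_a-y_a$ and $c_{ab}=\rea\la A_au,A_bu\ra$. Fix $a$. For small $t$ write
\[
(\cos tA_a\pm\sin tA_a)u=\sqrt{2p_\pm}\,u_\pm
\]
with unit vectors $u_\pm$. Then $p_++p_-=1$ and $p_\pm=\frac12+O(t^3)$. For any matrix $B$,
\[
\sum_\pm p_\pm\la B\ra_{u_\pm}=\la B\ra_u-\frac{t^2}2\la[Y_a,[Y_a,B]]\ra_u+O(t^4).
\]
Moreover $\la Y_b\ra_{u_\pm}=y_b\pm2tc_{ab}+O(t^2)$. Writing a mean square as the square of the mean plus the variance, we get
\[
\sum_\pm p_\pm v(u_\pm)=v+t^2\sum_b\left(y_b\la[Y_a,[Y_a,Y_b]]\ra_u-4c_{ab}^2\right)+O(t^3).
\]
We have $\sum p_\pm\Psi(u_\pm)\le\Psi(u)$, and $\chi(v(u_\pm))\le\chi(v)+\chi'(v)(v(u_\pm)-v)$ by concavity. Dividing by $t^2$, letting $t\to0$ and summing over $a$ gives
\[
\frac\varepsilon4\chi'(v)\Big(4\sum_{a,b}c_{ab}^2-\sum_by_b\la\Delta Y_b\ra_u\Big)\le\la\Delta F\ra_u .
\]
Since $\sum_ac_{aa}=v$, we have $\sum c_{ab}^2\ge v^2/2n$. So \eqref{bochner} yields
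\[
\frac{K\varepsilon^2}{(K\varepsilon+v)^2}\left(\frac{2v^2}n-C\varepsilon^2\right)\le C\varepsilon^2 ,
\]
with $C$ independent of $K$. If $v\ge K\varepsilon$ and $K^2\ge nC$, the left hand side is at least $K\varepsilon^2/4n$. This is impossible for large $K$, so $v<K\varepsilon$.
\end{proof}

Multiplying $U_k$ by a phase rotates the pair $(Y_{2k-1},Y_{2k})$. It preserves criticality, $\varepsilon$, and both quantities in Lemma \ref{localise}. So we may assume that $\la U_k\ra_u\ge0$ for every $k$. Put
\[
X_{2k-1}=Y_{2k-1}-1,\qquad X_{2k}=Y_{2k},\qquad R=\sum_aX_a^2=\sum_k(U_k-1)(U_k-1)^* .
\]
Then
\begin{equation}\label{centred}
\la R\ra_u=2\sum_k(1-\la U_k\ra_u)\le2v(u)\le C\varepsilon .
\end{equation}

\subsection{A monotonicity inequality and the proof of Theorem \ref{thmB}}

The next proposition comes from testing the equation against a matrix version of the vector field $x/(s+|x|^2)$.

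\begin{proposition}\label{monotone}
There is a constant $C_0$ such that, for all $s\ge\varepsilon$, the matrix $G=(s+R)^{-1}$ satisfies
\[
(s-C_0\varepsilon)\sum_{a,b}\|G^{1/2}F_{ab}G^{1/2}\|_{HS}^2\le S_N(U)/N .
\]
\end{proposition}

\begin{proof}
Note that $G^{1/2}X_a$ and $G^{1/2}(U_k-1)$ have operator norm at most one. Put $V_b=\frac12(GX_b+X_bG)$. We estimate $I=\sum_b\tr((\Delta X_b)V_b)$ from both sides.

\emph{Upper bound.} As $(\Delta U_k)^*=\Lambda_kU_k^*$ with $\Lambda_k$ hermitian, \eqref{lambda} gives
\begin{align*}
I&=\frac12\sum_k\rea\tr\big(\Lambda_kU_k^*(G(U_k-1)+(U_k-1)G)\big)\\
&=\frac12\sum_k\tr\big(\Lambda_k(U_k-1)^*G(U_k-1)\big)\le S_N(U)/N .
\end{align*}

\emph{Lower bound.} We have $I=\sum_{a,b}\tr(F_{ab}\,i[X_a,V_b])$. Put $Z_a=\sum_cX_cF_{ac}$, so that $i[X_a,G]=-G(Z_a+Z_a^*)G$. Then
\[
I=\sum_{a,b}\tr(GF_{ab}^2)-\frac12\sum_a\|G^{1/2}(Z_a+Z_a^*)G^{1/2}\|_{HS}^2 .
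\]
Write $w_{ab}=F_{ab}G^{1/2}$ and $M_{bc}=X_bGX_c$, and let $(\cdot,\cdot)$ be the Hilbert--Schmidt product. The triangle inequality gives
\[
I\ge\sum_{a,b}\|w_{ab}\|_{HS}^2-2\sum_{a,b,c}(M_{bc}w_{ac},w_{ab}).
\]
On the other hand, expanding $\sum_{a,b,c}\|G^{1/2}(X_aw_{bc}+X_bw_{ca}+X_cw_{ab})\|^2_{HS}\ge0$ gives
\[
2\rea\sum_{a,b,c}(M_{cb}w_{ac},w_{ab})\le\sum_{a,b,c}(M_{aa}w_{bc},w_{bc}).
\]
Combining the two inequalities,
\begin{equation}\label{lower}
I\ge\sum_{b,c}\Big(\big(1-\sum_aM_{aa}\big)w_{bc},w_{bc}\Big)-2\rea\sum_{a,b,c}\big((M_{bc}-M_{cb})w_{ac},w_{ab}\big).
\end{equation}

\emph{Error terms.} Write $A\equiv B$ if $\|G^{-1/2}(A-B)G^{-1/2}\|_{op}\le C\varepsilon$, with $C$ independent of $s\ge\varepsilon$. By \eqref{lower} it suffices to show that $1-\sum_aM_{aa}\equiv sG$ and $M_{bc}\equiv M_{cb}$.

From $[R,X_b]=2\sum_aX_a[X_a,X_b]-\Delta X_b$ and \eqref{bochner} we get $\|G^{1/2}[R,X_b]\|_{op}\le C\varepsilon$. Hence
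\[
GX_cG^{-1/2}=X_cG^{1/2}-G[R,X_c]G^{1/2}
\]
has operator norm at most $1+C\varepsilon/s\le C$. It follows that
\[
M_{bc}-GX_bX_c=G[R,X_b]GX_c\equiv0 .
\]
In particular $\sum_aM_{aa}\equiv GR=1-sG$. Also $i(M_{bc}-M_{cb})\equiv GF_{bc}$, and here the left hand side is hermitian. Taking hermitian parts and using $\Delta F=RF+FR-2\sum_aX_aFX_a$,
\[
i(M_{bc}-M_{cb})\equiv\frac12(GF_{bc}+F_{bc}G)=G\Big(sF_{bc}+\frac12\Delta F_{bc}+\sum_aX_aF_{bc}X_a\Big)G\equiv0 .
\]
The last step uses \eqref{bochner} and $\|G\|_{op}\le1/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $s=(C_0+1)\varepsilon$. By \eqref{centred}, $\|G^{-1/2}u\|^2=s+\la R\ra_u\le C\varepsilon$. Hence
\[
|\la F_{ab}\ra_u|\le C\varepsilon\|G^{1/2}F_{ab}G^{1/2}\|_{HS}.
\]
By Lemma \ref{localise}, the sum in Proposition \ref{monotone} is therefore at least $1/C$. So $\varepsilon\le CS_N(U)/N$.
\end{proof}

\section{A continuum of limiting critical values}\label{continuum}

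We impose symmetries which turn $S_N$ into a discrete energy for loops. We then find local minimisers near an explicit closed geodesic in a singular space.

\subsection{A closed geodesic in a space of commuting matrices}

Fix odd positive integers $k_+<k_-$, and put $k=k_++k_-$ and $\ell=(k_--k_+)/2$. Let $\sigma$ be the involution equal to $\pm1$ on the summands of $\C^k=\C^{k_+}\oplus\C^{k_-}$, and let $\Gamma=U(k_+)\times U(k_-)$. Define
\[
\mathcal Z=\{(A,B)\in U(k)^2\mid\sigma A\sigma=A,\ \sigma B\sigma=B^{-1}\}/\Gamma ,
\]
where $\Gamma$ acts by conjugation. Give $\mathcal Z$ the distance $d$ induced by the Hilbert--Schmidt norm, and let $\mathcal Y\subset\mathcal Z$ consist of the commuting pairs.

The energy of a loop $z:\R/\Z\to\mathcal Z$ is $\mathbf e(z)=\int_0^1|z'|^2$, where $|z'|$ is the metric derivative; it is infinite if $z$ is not absolutely continuous. A \textbf{translate} of $z$ is obtained by shifting the parameter and multiplying $A$ by a constant phase.

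Define $\lambda\in(1,2)$ and $\mu>0$ by
\[
k_+=\frac{6\pi}{\mu(\lambda+1)},\qquad k_-=\frac{2\pi}{\mu(\lambda-1)},\qquad\text{so that}\quad\frac{k_+}{k_-}=\frac{3(\lambda-1)}{\lambda+1}.
\]
Put $\beta=\pi/\mu$, which is less than $k_\pm/2$. Let $\alpha_\pm:\R\to\R$ and $f_\pm:\R\to[0,\pi]$ be the continuous functions determined as follows.
\begin{itemize}
\item $\alpha_\pm(0)=0$, the slope of $\alpha_\pm$ is $\lambda\mu$ on $[0,\beta]$ and $(\lambda\pm1)\mu$ on $[\beta,k_\pm/2]$, and $\alpha_\pm(s+k_\pm/2)=\alpha_\pm(s)+2\pi$.
\item $f_\pm(s)=\min(\mu s,\pi)$ on $[0,k_\pm/2]$, and $f_\pm(s+k_\pm/2)=\pi-f_\pm(s)$.
\end{itemize}

At time $s$, label an orthonormal basis of $\C^{k_\pm}$ as $e^\pm_r$, where $r$ runs through $s+\Z$ modulo $k_\pm$. Each basis vector stays fixed as $s$ and its label increase. Put
\[
Ae^\pm_r=e^{i\alpha_\pm(r)}e^\pm_r .
\]
Pair $e_r^+$ with $e_r^-$ when $0<r<\beta$, and pair $e_r^+$ with $e^-_{r+\ell}$ when $k_+/2<r<k_+/2+\beta$. Paired vectors have the same values of $\alpha_\pm$ and of $f_\pm$. On the plane spanned by a pair, let $B$ be the rotation through the angle $f_+(r)$. On an unpaired vector $e^\pm_r$, let $B$ act by $\cos f_\pm(r)\in\{1,-1\}$.

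The matrices at times $0$ and $1$ are conjugate by cyclic permutations of the two bases. So we have defined a loop $z$ in $\mathcal Y$. Since $\alpha_\pm$ is strictly increasing and $k_\pm$ is odd, the restriction $A_\pm$ of $A$ to $\C^{k_\pm}$ has simple spectrum at all times.

\begin{lemma}\label{locmin}
We have $\mathbf e(z)=4\pi\mu(2\lambda+1)$. There is $\delta_0>0$ such that any loop in $\mathcal Y$ which is uniformly within $\delta_0$ of a translate of $z$, and has energy at most $\mathbf e(z)$, is a translate of $z$.
\end{lemma}

\begin{proof}
Let $\tilde z$ be a loop of finite energy in $\mathcal Y$ which is uniformly close to $z$. Following the simple eigenvalues of $A_\pm$ gives continuous functions $\tilde\alpha_\pm$ close to $\alpha_\pm$, with $\tilde\alpha_\pm(r+k_\pm)=\tilde\alpha_\pm(r)+4\pi$, and corresponding unit eigenvectors $e_r^\pm$. As $\sigma B$ is a hermitian involution, the formula $\cos\tilde f(r)=\la Be_r^+,e_r^+\ra$ defines a continuous function $\tilde f$ with values in $[0,\pi]$, close to $f_+$. We claim that
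\begin{equation}\label{energybound}
\mathbf e(\tilde z)\ge\int_0^{k_+}\left((\tilde\alpha_+')^2+2(\tilde f')^2\right)+\int_0^{k_-}(\tilde\alpha_-')^2 .
\end{equation}

Fix a point of $z$, and group the eigenvectors into clusters according to the eigenvalues of $A$ at that point. Each cluster has at most one vector of each sign. At nearby points of $\mathcal Y$, the matrix $B$ is block diagonal for these clusters, since it commutes with $A$. On each block, either $\sigma B=\pm1$ throughout the neighbourhood, or the block has size two and $\sigma B$ is traceless. In the second case $B$ has two diagonal entries $\cos\tilde f$ and two other entries of modulus $\sin\tilde f$.

Take two such points at a small distance $d$, and represent them with $A$ diagonal. Since the spectra of $A_\pm$ are simple, an element of $\Gamma$ realising the distance has the form $e^\xi h$, where $h$ is diagonal and $\xi=O(d)$ has zero diagonal. As $\xi$ commutes with $\sigma$, it has no entries within a cluster. So conjugation by $e^\xi$ changes the diagonal blocks by $O(d^2)$. Comparing the entries of these blocks, we see that $(1+O(d))d^2$ is at least the sum of the squared increments of the $\tilde\alpha_\pm$, plus twice the sum of those of the $\tilde f$. This proves \eqref{energybound}.

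For $z$ itself, our explicit representative shows that equality holds in \eqref{energybound}. Thus
\[
\mathbf e(z)=4\pi\mu(\lambda^2+1)+4\pi\mu\lambda(2-\lambda)=4\pi\mu(2\lambda+1).
\]

Let $(r_1,r_2)$ and $(r_3,r_4)$ be the components of $\{0<\tilde f<\pi\}$ containing $\beta/2$ and $(k_++\beta)/2$. On these intervals $B$ couples $e_r^+$ to a vector $e^-_{r'}$ with the same eigenvalue of $A$, and $r'-r$ is locally constant. Hence
\[
\tilde\alpha_+(r)=\tilde\alpha_-(r)\ \text{ on }[r_1,r_2],\qquad\tilde\alpha_+(r)=\tilde\alpha_-(r+\ell)\ \text{ on }[r_3,r_4].
\]
The slopes of $\alpha_+$ and $\alpha_-$ differ just outside the pairing intervals of $z$. So $r_1,\dots,r_4$ are close to $0$, $\beta$, $k_+/2$, $k_+/2+\beta$, and $\tilde f$ runs between $0$ and $\pi$ on each of the two intervals.

Put $r_5=r_1+k_+$, $t_j=r_{j+1}-r_j$ and $y_j=\tilde\alpha_+(r_{j+1})-\tilde\alpha_+(r_j)$. Then $\sum t_j=k_+$ and $\sum y_j=4\pi$. By \eqref{energybound} and the Cauchy--Schwarz inequality,
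\begin{equation}\label{convex}
\mathbf e(\tilde z)\ge\sum_{j=1,3}\frac{2(y_j^2+\pi^2)}{t_j}+\sum_{j=2,4}\left(\frac{y_j^2}{t_j}+\frac{y_j^2}{t_j+\ell}\right),
\end{equation}
with equality for $z$. Each of the four summands has positive definite Hessian in $(y_j,t_j)$ for $y_j,t_j>0$. For $j=2,4$ this is because the Hessians of its two terms are semidefinite with different kernels. At the values given by $z$, all four summands have the same gradient, namely $(4\lambda\mu,-2(\lambda^2+1)\mu^2)$. These values are therefore the unique minimum under the two linear constraints.

If $\mathbf e(\tilde z)\le\mathbf e(z)$, then the $y_j$ and $t_j$ are those of $z$, and equality holds in \eqref{convex}. So $\tilde\alpha_\pm$ and $\tilde f$ are linear on each piece, and $\tilde f$ is constant on $[r_2,r_3]$ and $[r_4,r_5]$. They thus coincide with the functions of a translate of $z$. By the description of the blocks above, they determine the loop.
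\end{proof}

\subsection{Discretisation and the proof of Theorem \ref{thmC}}

Let $M$ be a prime, put $N=kM$, and write $\C^N=\bigoplus_{t\in\Z/M}\C^k$. Let $\sigma$ act on each summand, and let $\Theta$ act on the summand $t$ by $e^{2\pi it/M}$. For $n=3$, the action $S_N$ is invariant under the two commuting maps of finite order
\[
U\mapsto(\Theta U_1\Theta^*,\ \Theta U_2\Theta^*,\ e^{-2\pi i/M}\Theta U_3\Theta^*),\qquad
U\mapsto(\sigma U_1\sigma,\ \sigma U_2^{-1}\sigma,\ \sigma U_3\sigma).
\]
By the principle of symmetric criticality \cite{palais}, a local minimum of $S_N$ on their common fixed set is a critical point on $U(N)^3$.

A fixed point has $U_1=\bigoplus A_t$ and $U_2=\bigoplus B_t$, where $(A_t,B_t)$ represents a point $z_t\in\mathcal Z$, while $U_3$ maps the summand $t$ to the summand $t+1$ by some $g_t\in\Gamma$. The minimum of $S_N$ over the $g_t$ is
\begin{equation}\label{discrete}
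kM\sum_{t\in\Z/M}\left(d(z_t,z_{t+1})^2+\|[A_t,B_t]\|_{HS}^2\right).
\end{equation}

\begin{proposition}\label{examples}
For every large prime $M$ there is an irreducible critical point of $S_{kM}$ on $U(kM)^3$, such that the critical values converge as $M\to\infty$ to
\[
k\,\mathbf e(z)=16\pi^2\,\frac{4\lambda^2-1}{\lambda^2-1}.
\]
\end{proposition}

\begin{proof}
Consider the compact set of sequences $(z_t)$ such that $\max_td(z_t,\tilde z(t/M))\le\delta_0$ for some translate $\tilde z$ of $z$. Minimise \eqref{discrete} on this set. The choice $z_t=z(t/M)$ shows that the minimum is at most $k\,\mathbf e(z)$.

The minimisers are therefore uniformly $\frac12$-H\"older in $t/M$, and their commutators $[A_t,B_t]$ tend to zero uniformly. Any subsequence has a further subsequence converging uniformly to a loop in $\mathcal Y$. By lower semicontinuity, $k$ times the energy of this loop is at most the lower limit of \eqref{discrete}. By Lemma \ref{locmin} the loop is a translate of $z$. Hence the constraint is inactive for large $M$, and the minima converge to $k\,\mathbf e(z)$. Choosing the $g_t$ optimally, we obtain critical points $U$ with the stated limit.

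It remains to prove irreducibility. The commutant of $U$ is a $*$-algebra preserved by conjugation by $\Theta$ and by $\sigma$. It is thus spanned by joint eigenvectors $Q$ of these two conjugations.

Suppose first that $Q$ commutes with $\Theta$ and $\sigma$. As the spectra of $(A_t)_\pm$ are simple, $Q$ is diagonal in the bases $e_r^\pm$. Since $d(z_t,z_{t+1})\to0$, the entry of $g_t$ from $e_r^\pm$ to $e^\pm_{r+1/M}$ is nonzero. These entries join all the vectors of each sign into one cycle, so $Q$ is scalar on each eigenspace of $\sigma$. Some $B_t$ couples the two eigenspaces, so $Q$ is scalar.

For a general joint eigenvector $Q$, this argument applies to $Q^*Q$. So we may take $Q$ to be unitary. It cannot anticommute with $\sigma$, because $k_+\ne k_-$. If it shifts $t$ by some $j\neq0$, then the spectrum of $(A_t)_+$ has period $j$ in $t$, and is constant because $M$ is prime. This contradicts the convergence to translates of $z$. So $Q$ is scalar.
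\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Ratios of odd integers are dense in $(0,1)$, so the numbers $\lambda$ which occur are dense in $(1,2)$. The limits in Proposition \ref{examples} are therefore dense in $[80\pi^2,\infty)$. A diagonal argument proves the first statement for $n=3$. For $n>3$ we put $U_4=\dots=U_n=1$.

For the second statement, which is also asserted in \cite[\S6.3]{ahk}, fix the genus and the classes $[dx_k]\in H^1(\Sigma,2\pi\Z)$. There are countably many choices. The energy of the harmonic map with these periods is a real analytic function on Teichm\"uller space, since it is a rational expression in the real and imaginary parts of the period matrix. A minimal immersion has vanishing Hopf differential, so it gives a critical point of this function, and the critical value is its area. A real analytic function has only countably many critical values.
\end{proof}

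\appendix

\section{Some results on Toeplitz operators used in \S\ref{approx} and \S\ref{reduction}}\label{appendix}

We prove Proposition \ref{toeplitz}. Let $K_0$ be the curvature of the auxiliary metric, and use this metric to identify $\Lambda^{0,1}$ with $T^{1,0}\Sigma$. The $\db$-operator then gives maps
\[
b_r:C^\infty(E\otimes(T^{1,0})^r)\to C^\infty(E\otimes(T^{1,0})^{r+1}),
\]
and the Bochner--Kodaira formula reads $b_rb_r^*=b_{r+1}^*b_{r+1}+\hbar^{-1}+(r+1)K_0$. For fixed $r\ge1$ and small $\hbar$ put
\[
\lambda_r=\sum_{j=1}^r(\hbar^{-1}+jK_0),\qquad R_r=(\lambda_r+b_r^*b_r)^{-1},\qquad\text{so that}\quad\|R_r\|_{op}\le\lambda_r^{-1}=O(\hbar).
\]
Then $R_1^{-1}=b_0b_0^*$ and $R_{r+1}^{-1}=\lambda_r+b_rb_r^*$. Hence, for every $\theta$,
\begin{equation}\label{ladder}
1-\Pi=b_0^*R_1b_0,\qquad R_r=\lambda_r^{-1}(1-b_r^*R_{r+1}b_r).
\end{equation}

\emph{Part 1.} For $s\in H_\theta$ we have $b_{r-1}\cdots b_0(hs)=(\db^rh)s$, where $\db^rh$ is a section of $(T^{1,0})^r$ independent of $N$ and $\theta$. Iterating \eqref{ladder} gives, for $s,s'\in H_\theta$,
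\[
\la T(f)T(h)s,s'\ra=\sum_{r<m}\frac{(-1)^r}{\lambda_1\cdots\lambda_r}\la(\db^rh)s,(\db^r\bar f)s'\ra+\frac{(-1)^m}{\lambda_1\cdots\lambda_{m-1}}\la R_m(\db^mh)s,(\db^m\bar f)s'\ra .
\]
Expanding each $\lambda_r^{-1}$ in powers of $\hbar$ gives the operators $B_r$. In particular $B_1(f,h)$ is minus the pointwise product $\la\db h,\db\bar f\ra$, whose antisymmetrisation is $i\{f,h\}$. The case $m=1$ is the last assertion of part 1.

\emph{Part 3.} We have $\|(1-\Pi)t\|^2=\la R_1b_0t,b_0t\ra\le\lambda_1^{-1}\|\db t\|^2$. Next,
\[
(1-\Pi)(fs)=\lambda_1^{-1}b_0^*((\db f)s)-\lambda_1^{-1}b_0^*b_1^*R_2((\db^2f)s).
\]
The first term vanishes where $f$ is holomorphic. The second has norm $O(\hbar\|s\|)$, because $\|b_0^*b_1^*w\|^2=\la(\lambda_1+b_1b_1^*)b_1b_1^*w,w\ra\le\|R_2^{-1}w\|^2$ for all $w$.

\emph{Part 2.} On a geodesic disc of fixed small radius about $p$, the bundle $E$ has a holomorphic frame $e$ with $|e|^2=\exp(-\varphi/\hbar)$. Here $\varphi$ is a radial function, comparable to the squared distance from $p$, and the same for all $p$ and $\theta$. Let $\chi$ be a fixed radial cutoff function equal to $1$ near $p$. The mean value property gives $\la s,\chi e\ra=s(p)\int\chi|e|^2\omega$ for $s\in H_\theta$. Therefore
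\[
\rho(p)=\|\Pi(\chi e)\|^2\Big/\Big(\int\chi|e|^2\omega\Big)^2 .
\]
By part 3, $\|\Pi(\chi e)\|^2=\|\chi e\|^2+O(\hbar^\infty)$. So $\rho$ is constant up to $O(\hbar^\infty)$, and its integral is $N$. The derivative bound is Cauchy's estimate for $s/e$ on the disc of radius $\sqrt\hbar$ about $p$.

\emph{Part 4.} Differentiating $b_0\Pi=0$ and $\Pi^2=\Pi$ gives $(\partial_\eta\Pi)\Pi=-b_0^*R_1(i\eta^{0,1})\Pi$. Hence
\[
\la(\nabla_\eta T(f))s,s'\ra=-\la R_1(i\eta^{0,1}s),(\db\bar f)s'\ra-\la(\db f)s,R_1(i\eta^{0,1}s')\ra .
\]
By \eqref{ladder}, replacing $R_1$ by $\hbar$ here costs $O(\hbar^2\|s\|\|s'\|)$. The first assertion follows from the pointwise identity
\[
-i\la\eta^{0,1},\db\bar f\ra+i\la\db f,\eta^{0,1}\ra=(df\wedge\eta)/\omega .
\]
Finally, $\Pi$ is the projection onto the kernel of $b_0+b_0^*$. The rest of the spectrum of this operator lies outside $(-\sqrt{\lambda_1},\sqrt{\lambda_1})$, and the operator depends on $\theta$ through a linear term of order zero which is independent of $N$. The Riesz integral over the unit circle shows that the $\theta$-derivatives of $\Pi$ are uniformly bounded. This gives $\nabla_\eta^2T(f)=O(1)$. \qed

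\end{document}
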